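\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\sg}{\sigma}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}

\title[Growth of groups of partial automorphisms]{Definability and growth of
groups of partial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C40; Secondary 03C45, 03C55, 03E35}

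\begin{document}

\begin{abstract}
Let \(G\) be the group of permutations of a definable set \(\Q\) that preserve
a given set of formulas over other definable sets \(\Cc\). Kamensky showed that
\(G\) is an intersection of definable groups if it preserves an internality
datum, and that such a datum exists if \(\Cc\) is stably embedded and \(G\) is
small in a saturated model. We give a necessary and sufficient condition,
without stable embeddedness or saturation, and determine how large \(G\) must
be when it fails.

For a stable theory \(T\), there is then a model of every size
\(\lambda\ge|T|\) in which \(G\) has \(2^\lambda\) elements. For arbitrary
theories the exact lower bound is \(\ded\lambda\), and the stable result
consistently fails for an NIP theory and for a supersimple one. We characterise
the cases in which the value \(2^\lambda\) cannot be avoided by forcing, and
show that there are consistently infinitely many rates of growth in between.
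\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{partial automorphism} of a definable set \(\Q\) over \(\Cc\) is a
permutation of \(\Q\) preserving a chosen set \(\Delta\) of relations between
\(\Q\) and \(\Cc\). In each model \(M\) of the ambient theory \(T\), these
permutations form a group \(G(M)\). For instance, if \(\Q\) is the solution set
of a linear difference equation, \(\Cc\) is the fixed field and \(\Delta\)
consists of the polynomial relations, one obtains the Galois group of the
equation.

The main theorem of Kamensky~\cite[\S2.4]{Kam} gives conditions under which
\(G\) is an \emph{\(\omega\)-group}, that is, an intersection of definable
groups, the same in all models. By its first part, this is so if \(G\)
preserves a family of maps making \(\Q\) internal to \(\Cc\). The other two
parts assume that \(\Cc\) is stably embedded. They show that such a family can
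then be recovered from \(\Delta\), and that it exists as soon as
\(|G(M)|\le|M|\) for some saturated \(M\).

Our aim is to remove the hypotheses from this criterion and to find its optimal
form. We measure the group by its \emph{growth function}
\[
  \gamma(\lambda)=\sup\{|G(M)| : M\models T,\ |M|\le\lambda\}
  \qquad(\lambda\ge|T|).
\]
An \(\omega\)-group satisfies \(\gamma(\lambda)\le\lambda\), so the strongest
statement one could ask for is
\begin{equation}\label{eq:dich}\tag{$*$}
  \text{either \(G\) is an \(\omega\)-group, or \(\gamma(\lambda)=2^\lambda\)
  for all \(\lambda\ge|T|\).}
\end{equation}
We prove~\eqref{eq:dich} for stable theories, and show that for arbitrary
theories it is independent of ZFC.

The paper is arranged as follows. In section~\ref{sec:def} we write down a
first order condition that holds precisely when \(G\) is an \(\omega\)-group,
with no assumption on \(T\), \(\Q\), \(\Cc\) or \(\Delta\). It is equivalent to
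the inequality \(\gamma(\lambda)<\ded\lambda\) for a single \(\lambda\), where
\(\ded\lambda\) is the supremum of the numbers of cuts in linear orders of size
\(\lambda\) (theorem~\ref{thm:main}).

In section~\ref{sec:max} we show that \(\gamma(\lambda)=2^\lambda\) holds for
all \(\lambda\), in all forcing extensions, exactly when certain finite
diagrams of models exist (theorem~\ref{thm:cubes}). We
deduce~\eqref{eq:dich} for stable theories, with the supremum attained
(theorem~\ref{thm:stable}). This is a theorem of ZFC, although its proof uses
forcing. It covers the cardinals in which there are no saturated models.

Section~\ref{sec:examples} shows that these results are sharp. The function
\(\ded\lambda\) is itself a growth function, in algebraically closed valued
fields. Statement~\eqref{eq:dich} also consistently fails for an
\(\omega\)-categorical supersimple theory of rank \(1\). Finally, there are
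consistently infinitely many growth functions between \(\ded\lambda\) and
\(2^\lambda\) (theorem~\ref{thm:many}). This is unlike the counting of types,
where countable theories give at most six functions~\cite{Keisler}. The set
theoretic facts we need are stated in an appendix.

\subsection{History}
Binding groups go back to Zil'ber and Poizat, and were constructed in arbitrary
theories by Hrushovski~\cite[appendix~B]{HrDG}. The version for partial
automorphisms is that of~\cite{Kam}. Kamensky and Moosa~\cite{KM} later treated
quantifier free types in difference fields. That small automorphism groups
force internality appears in~\cite{Kam} and in~\cite[\S1]{HrGr}, for stably
embedded \(\Cc\). Pillay~\cite[\S1]{Pillay}, following Gaifman~\cite{Gaifman},
recently proved a version for countable models, under a relative categoricity
assumption which implies stable embeddedness.

The methods of section~\ref{sec:def} are classical. Kueker~\cite{Kueker} proved
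that a countable structure with fewer than \(2^{\aleph_0}\) automorphisms is
rigid over a finite set. By the theorem of Chang and Makkai, as refined by
Reyes~\cite{Reyes} and Shelah~\cite{Sh71}, a predicate that is not always
definable with parameters has many interpretations, and the lower bound
\(\ded\lambda\) for their number is Shelah's. We combine these arguments with
the idea of enlarging \(\Cc\), which appears for saturated models as the stably
embedded hull of~\cite[\S2.2.3]{Kam}. Our main additions are in
sections~\ref{sec:max} and~\ref{sec:examples}.

Shelah, Tuuri and V\"a\"an\"anen~\cite{STV} related the number of automorphisms
of an individual structure of size \(\aleph_1\) to branches of trees. The
forcing we use is the one with which Mitchell~\cite{Mitchell} obtained
\(\ded\lambda<2^\lambda\). Deriving a ZFC statement from such a model by
absoluteness is an idea from Shelah's work on the independence property
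(see~\cite[II.4]{ShBook}).

\subsection{Notation and conventions}\label{ssc:notation}
The theory \(T\) may be incomplete, and \(|T|\) is the number of its formulas.
Definable sets have no parameters unless we say so. We fix a definable set
\(\Q\), non-empty in every model, and a collection \(\Cc\) of definable sets.
We also fix a set \(\Delta\) of formulas \(\delta(x;z)\), in which each
variable of \(x\) ranges over \(\Q\) and each variable of \(z\) over a member
of \(\Cc\).

For \(M\models T\), let \(M_\Delta\) be the structure that has \(\Q(M)\) and
the members of \(\Cc\) as separate sorts, and \(\Delta\) as its relations. Then
\(G(M)=G_\Delta(M)\) is the group of automorphisms of \(M_\Delta\) that are the
identity on the sorts in \(\Cc\). We view it as a group of permutations of
\(\Q(M)\). Finitely many moving sets, as in~\cite{Kam}, are covered by taking
their disjoint union.

We say that \(G\) is \emph{definable} if there is a definable group \(H\) in
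\(T^{eq}\), with a faithful definable action on \(\Q\), such that
\(H(M)=G(M)\) for every model \(M\). It is an \emph{\(\omega\)-group} if the
same holds with \(H\) replaced by the intersection of a directed family of its
definable subgroups.

We use the following description of \(\ded\lambda\)
\cite[Proposition~6.5]{CKS}. It is the supremum of the numbers of branches of
length \(\rho\), over all infinite regular \(\rho\) and all trees of height
\(\rho\) with at most \(\lambda\) nodes. One always has
\(\lambda<\ded\lambda\le2^\lambda\).

\section{Definability without an internality datum}\label{sec:def}

In this section we build, from \(\Delta\) alone, definable sets on which \(G\)
acts trivially. We then show that \(G\) is an \(\omega\)-group exactly when
\(\Q\) is internal to one of them in a canonical way.

\subsection{Back-and-forth relations}
For finite \(\Delta_0\subseteq\Delta\) and \(k<\omega\) we define a relation
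\(E^k=E^k_{\Delta_0}\) between tuples \(a,b\in\Q^n\), for all \(n\)
simultaneously. Let \(E^0(a,b)\) say that \(a_j=a_l\leftrightarrow b_j=b_l\)
for all \(j,l\), and that
\[
  \forall z\,\bigl(\delta(a_{j_1},\dots,a_{j_r};z)\leftrightarrow
  \delta(b_{j_1},\dots,b_{j_r};z)\bigr)
\]
for all \(\delta\in\Delta_0\) and all indices \(j_1,\dots,j_r\). Let
\(E^{k+1}(a,b)\) be
\[
  E^k(a,b)\ \land\ \forall q\,\exists q'\,E^k(aq,bq')\ \land\
  \forall q'\,\exists q\,E^k(aq,bq'),
\]
with \(q,q'\) ranging over \(\Q\). We write \(E_i\) for \(E^k_{\Delta_0}\),
where \(i=(\Delta_0,k)\). These indices form a directed set. The following
properties are immediate by induction on \(k\).
\begin{enumerate}[(E1)]
  \item \(E_i\) is an equivalence relation definable in \(M_\Delta\), and it
    becomes finer as \(i\) increases.
  \item \(E_i(a,b)\) is preserved when coordinates are deleted, repeated or
    permuted in the same way in \(a\) and \(b\).
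  \item If \(\sg\in G_{\Delta_0}(M)\), then \(E^k_{\Delta_0}(a,\sg a)\) for
    all \(a\) and \(k\).
\end{enumerate}

\begin{definition}
For \(n\ge1\), let \(\iota_{i,n}\) be the sentence
\[
  \exists x\in\Q^n\ \forall q,q'\in\Q\ \bigl(E_i(xq,xq')\rightarrow q=q'\bigr).
\]
We call \(\Q\) \emph{\(\Delta\)-internal} if \(T\) implies some
\(\iota_{i,n}\). A model is \emph{flexible} if it satisfies none of these
sentences.
\end{definition}

By (E1) and (E2), \(\iota_{i,n}\) becomes weaker as \(i\) and \(n\) increase.
By compactness, \(\Q\) therefore fails to be \(\Delta\)-internal if and only if
\(T\) has a flexible model.

Suppose that \(T\) implies \(\iota_{i,n}\), and let \(\X\subseteq\Q^n\) be the
set of witnesses. Put \(D=\Q^{n+1}/E_i\), and let \(f(q,x)\) be the class of
\(xq\). Then \(f\) is a family of injections of \(\Q\) into \(D\), parametrised
by \(\X\), and \(G\) acts trivially on \(D\) by (E3). Up to identifying
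parameters that give the same map, this is an internality datum in the sense
of~\cite{Kam}, with \(D\) in place of \(\Cc\).

\subsection{Definability of the group}

\begin{prop}\label{prp:def}
Assume that \(T\) implies \(\iota_{i,n}\), where \(i=(\Delta_0,k)\). Then
\(G_{\Delta_1}\) is definable for every finite \(\Delta_1\) with
\(\Delta_0\subseteq\Delta_1\subseteq\Delta\), and \(G\) is an
\(\omega\)-group. Moreover, \(G(M)\) acts freely on \(\X(M)\).
\end{prop}
\begin{proof}
For \(x,y\in\Q^n\) put \(R_{x,y}=\{(q,q') : E_i(xq,yq')\}\). Let
\(\sg\in G_{\Delta_0}(M)\), \(x\in\X(M)\) and \(y=\sg x\). By (E3), the tuple
\(yq'\) is equivalent to \(x\,\sg^{-1}(q')\). So \(E_i(xq,yq')\) holds if and
only if \(q=\sg^{-1}(q')\). Thus \(R_{x,y}\) is the graph of \(\sg\), which
proves the last assertion.

The set of pairs \((x,y)\) for which \(R_{x,y}\) is the graph of a permutation
preserving \(\Delta_1\) is definable. Let \(H_{\Delta_1}\) be its quotient by
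the relation \(R_{x,y}=R_{x',y'}\). By the first paragraph,
\(H_{\Delta_1}(M)=G_{\Delta_1}(M)\) in every model. The action on \(\Q\) is
definable and faithful, so the group law is definable. The \(H_{\Delta_1}\) are
subgroups of \(H_{\Delta_0}\), and their intersection is \(G\).
\end{proof}

In general \(D\) cannot be replaced by \(\Cc\).

\begin{example}
Let \(T\) be the theory of \((\omega,\mathcal P(\omega),\in)\), with \(\Cc\)
the first sort and \(\Q\) the second. Let \(\Delta\) consist of the formula
\(z\in x_1\sd x_2\). Then \(G\) is the definable group \((\Q,\sd)\), acting by
translation. However, \(\Q\) is not internal to \(\Cc\), since it has larger
cardinality in the standard model.
\end{example}

\begin{remark}\label{rmk:se}
If \(T\) is complete and \(\Cc\) is a stably embedded definable set, then
\(\Delta\)-internality implies internality to \(\Cc\). To see this, work in a
sufficiently saturated model. It suffices to show that every \(E^k\)-class lies
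in \(\dcl^{eq}(\Cc)\). For \(k=0\) this holds because each set
\(\delta(a;\Cc)\) is definable over \(\Cc\). Assume it for \(k\). By
compactness, \(\Q^{n+1}/E^k\) is covered by the images of finitely many
definable maps on subsets of powers of \(\Cc\). So each of its subsets that is
definable with parameters is definable over \(\Cc\). The \(E^{k+1}\)-class of
\(a\in\Q^n\) is determined by its \(E^k\)-class and by one such subset, namely
the set of classes of the tuples \(aq\).
\end{remark}

\subsection{Flexible models}
A partial map \(h\) from \(\Q(M)\) to itself is \emph{strong} if \(E_i(a,ha)\)
holds for all \(i\) and all tuples \(a\) from its domain. A strong map is
injective, has a strong inverse, and remains strong in elementary extensions.
The strong permutations of \(\Q(M)\) are the elements of \(G(M)\).

\begin{lemma}\label{lem:step}
Let \(h\) be a strong map in \(M\). Each of the following conditions is
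expressed by a finitely satisfiable type of \(M_\Delta\), whose parameters lie
in the domain and range of \(h\) or, in the first case, equal \(q\).
\begin{enumerate}[a.]
  \item For a given \(q\in\Q(M)\), the condition on \(y\) that
    \(h\cup\{(q,y)\}\) is strong.
  \item If \(M\) is flexible, the condition on \(x,y,y'\) that \(y\ne y'\) and
    that both \(h\cup\{(x,y)\}\) and \(h\cup\{(x,y')\}\) are strong.
\end{enumerate}
\end{lemma}
\begin{proof}
By (E1) and (E2) it is enough to treat one relation \(E^k=E^k_{\Delta_0}\) and
one tuple \(a\) from the domain. Put \(b=ha\). For (a), \(E^{k+1}(a,b)\) gives
\(y\) with \(E^k(aq,by)\). For (b), flexibility gives \(y\ne y'\) with
\(E^k(by,by')\), and \(E^{k+1}(a,b)\) gives \(x\) with \(E^k(ax,by)\).
\end{proof}

\begin{prop}\label{prp:sat}
Let \(\lambda\) be infinite. If \(M\) is flexible, \(|\Q(M)|\le\lambda\) and
\(M_\Delta\) is \(\lambda\)-saturated, then \(|G(M)|=2^\lambda\).
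\end{prop}
\begin{proof}
List \(\Q(M)\) as \((q_\alpha)_{\alpha<\lambda}\). We define strong maps
\(h_\eta\) for \(\eta\in2^{<\lambda}\), starting from the empty map and taking
unions at limits. Given \(h_\eta\) with \(\eta\) of length \(\alpha\), add
\(q_\alpha\) to its domain and range by lemma~\ref{lem:step}(a). Then choose
incompatible extensions \(h_{\eta0}\) and \(h_{\eta1}\) by
lemma~\ref{lem:step}(b). Each step adds at most three pairs, so all the types
involved have fewer than \(\lambda\) parameters. The unions along the branches
are distinct elements of \(G(M)\).
\end{proof}

\begin{prop}\label{prp:ded}
If \(T\) has a flexible model, then \(\gamma(\lambda)\ge\ded\lambda\) for all
\(\lambda\ge|T|\).
\end{prop}
\begin{proof}
First, given any family of strong maps in a model \(N\), there is
\(N'\succ N\) in which they all extend to elements of \(G(N')\). Indeed, by
lemma~\ref{lem:step}(a) and an elementary chain, we can extend all the maps so
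that their domains and ranges contain \(\Q(N)\). Repeat this \(\omega\) times.

We build flexible models \(N_0\prec N_1\prec\cdots\) as follows. Given
\(\sg_0,\dots,\sg_{j-1}\in G(N_j)\), lemma~\ref{lem:step}(b) gives, in an
elementary extension, a strong map \(\sg_j\) that fixes \(\Q(N_j)\) pointwise
and moves some point. Choose \(N_{j+1}\) so that \(\sg_0,\dots,\sg_j\) extend
to elements of \(G(N_{j+1})\), which we denote by the same letters. For
\(\eta\in2^l\) put
\[
  g_\eta=\sg_0^{\eta(0)}\cdots\sg_{l-1}^{\eta(l-1)}\in G(N_l).
\]
Then \(g_\eta\) extends \(g_{\eta\rest j}\) for \(j<l\). If
\(\eta,\eta'\in2^l\) first differ at \(j\), then \(g_\eta\) and \(g_{\eta'}\)
differ on \(\Q(N_{j+1})\).

Now fix a tree of infinite regular height \(\rho\) with at most \(\lambda\)
nodes. Add to the language predicates \(M_\alpha\) for \(\alpha<\rho\), and a
symbol \(g_t\) for each node \(t\). Add to \(T\) axioms saying that:
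\begin{itemize}
  \item the \(M_\alpha\) form an increasing chain of elementary submodels;
  \item the \(g_t\), for \(t\) of level \(\alpha\), are distinct elements of
    \(G(M_\alpha)\);
  \item \(g_t\) extends \(g_s\) whenever \(s<t\).
\end{itemize}
A finite set of axioms involves levels \(\alpha_1<\dots<\alpha_m\) and finitely
many nodes on them. We may assume that this set of nodes is closed under
passing to predecessors on these levels. Label its nodes by distinct binary
words of a common length \(r\). Interpret \(M_{\alpha_j}\) as \(N_{jr}\), and
\(g_t\) as \(g_\eta\), where \(\eta\) is the concatenation of the labels of the
nodes \(\le t\). This satisfies the given axioms.

Hence the whole theory has a model of size at most \(\lambda\). In it, put
\(M=\bigcup_\alpha M_\alpha\). Distinct branches of length \(\rho\) give
distinct elements of \(G(M)\).
\end{proof}

\subsection{Summary}

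\begin{thm}\label{thm:main}
For arbitrary \(T\), \(\Q\), \(\Cc\) and \(\Delta\), the following are
equivalent.
\begin{enumerate}[a.]
  \item \(G\) is an \(\omega\)-group.
  \item \(G_{\Delta_0}\) is definable for some finite
    \(\Delta_0\subseteq\Delta\).
  \item \(\Q\) is \(\Delta\)-internal.
  \item In every model \(M\), some finite subset of \(\Q(M)\) has trivial
    pointwise stabiliser in \(G(M)\).
  \item \(\gamma(\lambda)\le\lambda\) for all \(\lambda\ge|T|\).
  \item \(\gamma(\lambda)<\ded\lambda\) for some \(\lambda\ge|T|\).
\end{enumerate}
If \(T\) is complete and \(M\) is an infinite saturated model, they are also
equivalent to \(|G(M)|<2^{|M|}\).
\end{thm}
\begin{proof}
By proposition~\ref{prp:def}, (c) implies (a), (b) and (d). Each of these
implies (e), which implies (f). By proposition~\ref{prp:ded}, (f) implies (c).
For the last statement, (d) gives \(|G(M)|\le|M|\). If (c) fails, then \(M\) is
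flexible and proposition~\ref{prp:sat} applies.
\end{proof}

To compare with~\cite{Kam}, note that if an internality datum is included in
the structure being preserved, then a single parameter of the datum witnesses
(d). The datum built above depends only on \(\Delta\), whether or not \(\Cc\)
is stably embedded. When it is, remark~\ref{rmk:se} recovers internality to
\(\Cc\) itself.

\section{Maximal growth and stable theories}\label{sec:max}

The models in proposition~\ref{prp:ded} were arranged in a chain, and so their
automorphisms formed a tree. To obtain \(2^\lambda\) automorphisms we arrange
models along the finite subsets of \(\lambda\).

\subsection{Cubes of models}

\begin{definition}
Let \(I\) be a set. An \emph{\(I\)-cube} consists of models \(M_s\) of \(T\),
for finite \(s\subseteq I\), and elements \(\sg_\xi\in G(\bigcup_sM_s)\), for
\(\xi\in I\), such that:
\begin{enumerate}
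  \item \(M_s\prec M_t\) whenever \(s\subseteq t\);
  \item each \(\sg_\xi\) maps each \(\Q(M_s)\) onto itself;
  \item \(\sg_\xi\) is the identity on \(\Q(M_s)\) if and only if
    \(\xi\notin s\).
\end{enumerate}
\end{definition}

The \(\sg_\xi\) need not commute. An \(I\)-cube is described by a first order
theory, with predicates for the \(M_s\) and symbols for the \(\sg_\xi\). In
particular, the existence of an \(n\)-cube is not affected by forcing.

\begin{prop}\label{prp:cube}
If there is an \(n\)-cube for every \(n<\omega\), then for every
\(\lambda\ge|T|\) there is a model \(M\) of size \(\lambda\) with
\(|G(M)|=2^\lambda\).
\end{prop}
\begin{proof}
Any finite part of the theory of \(\lambda\)-cubes holds in some \(n\)-cube. So
there is a \(\lambda\)-cube whose union \(M\) has size at most \(\lambda\). The
size is exactly \(\lambda\), since a point of \(\Q(M_{\{\xi\}})\) moved by
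\(\sg_\xi\) lies in no other \(M_{\{\zeta\}}\).

For \(A\subseteq\lambda\), define \(\sg_A\) on \(\Q(M_s)\) to be
\(\sg_{\xi_1}\cdots\sg_{\xi_r}\), where \(\xi_1<\dots<\xi_r\) are the elements
of \(A\cap s\). If \(s\subseteq t\), then all the factors used for \(t\)
preserve \(\Q(M_s)\), and the additional ones are trivial on it. So the
definitions agree, and \(\sg_A\in G(M)\). Finally, \(\xi\in A\) if and only if
\(\sg_A\) is non-trivial on \(\Q(M_{\{\xi\}})\).
\end{proof}

Cubes can be extracted from much less structured data. Call a family
\((\sg_\xi)_{\xi<\theta}\) of non-trivial elements of \(G(M)\)
\emph{\(\kappa\)-sparse} if each point of \(\Q(M)\) is moved by \(\sg_\xi\) for
fewer than \(\kappa\) indices \(\xi\).

\begin{lemma}\label{lem:sparse}
Let \(n\ge2\). If some \(G(M)\) contains a \(|T|^+\)-sparse family of length
\(\theta=|T|^{+n}\), then there is an \(n\)-cube.
\end{lemma}
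\begin{proof}
Fix Skolem functions for \(M\), and for each \(\xi\) a point \(q_\xi\) moved by
\(\sg_\xi\). For finite \(s\subseteq\theta\), let \(M_s\) be the closure of
\(\{q_\xi : \xi\in s\}\) under the Skolem functions and the maps
\(\sg_\xi^{\pm1}\) with \(\xi\in s\). These are elementary submodels of size at
most \(|T|\), increasing with \(s\).

Let \(F(s)\) be the set of \(\xi\) such that \(\sg_\xi\) moves a point of
\(\Q(M_s)\). Then \(|F(s)|\le|T|\). By fact~\ref{fct:kur}, with
\(\kappa=|T|^+\) and \(m=n-1\), there is a set \(u\) of size \(n\) such that
\(\xi\notin F(u\setminus\{\xi\})\) for all \(\xi\in u\). The \(M_s\) with
\(s\subseteq u\), together with the restrictions of the \(\sg_\xi\) with
\(\xi\in u\), form a \(u\)-cube.
\end{proof}

\subsection{Counting automorphisms in Cohen extensions}
In a suitable extension of the universe, a group can only be large if it
contains a long sparse family.

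\begin{prop}\label{prp:cohen}
Let \(\kappa<\theta\le\lambda<\mu\) be infinite cardinals with
\(\kappa^{<\kappa}=\kappa\) and \(|T|\le\lambda\). Assume that \(\mu\) is a
strong limit of cofinality \(\theta\). After forcing with
\(\Fn(\mu,2,\kappa)\), we have \(2^\lambda>\mu\), and whenever
\(|M|\le\lambda\) and \(|G(M)|>\mu\), the group \(G(M)\) contains a
\(\kappa\)-sparse family of length \(\theta\).
\end{prop}
\begin{proof}
Let \(H:\mu\to2\) be the generic function. We use fact~\ref{fct:force}
throughout. In \(V[H]\) we have \(2^\kappa\ge\mu\), so
\(2^\lambda\ge\mu^\theta>\mu\) by K\"onig's theorem.

Let \(|M|\le\lambda\), and assume that there is no sparse family as stated. The
structure \(M_\Delta\) is coded by a subset of \(\lambda\). So we may assume
that it lies in \(W=V[H\rest Y]\), where \(Y\in V\) has size \(\lambda\). The
function \(H'=H\rest(\mu\setminus Y)\) is generic over \(W\).

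Fix \(\sg\in G(M)\). We claim that \(\sg\in V[H\rest(X\cup Y)]\) for some
\(X\in V\) with \(X\subseteq\mu\) and \(|X|<\theta\). Choose a name
\(\tau\in W\) with \(\tau[H']=\sg\). By mixing with a name for the identity, we
may assume that every condition forces \(\tau\in G(M)\).

Let \(x\subseteq\mu\setminus Y\) have size less than \(\kappa\), so that
\(x\in V\). Let \(H'_x\) be obtained from \(H'\) by changing all its values on
\(x\). It is generic over \(W\) and gives the same extension. Hence
\[
  \sg_x=\sg^{-1}\circ\tau[H'_x]\in G(M).
\]
For each \(q\in\Q(M)\), some condition \(p\subseteq H'\) decides \(\tau(q)\),
and then \(\sg_x(q)=q\) whenever \(x\cap\dom p=\emptyset\). Since
\(|p|<\kappa\), any family of pairwise disjoint sets \(x\) with \(\sg_x\ne1\)
gives a \(\kappa\)-sparse family. Take a maximal such family of sets. It has
fewer than \(\theta\) members, so its union is contained in a set
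\(X\subseteq\mu\setminus Y\) with \(X\in V\) and \(|X|<\theta\). By maximality,
\(\tau[H'_x]=\sg\) for all \(x\) disjoint from \(X\).

It follows that
\[
  \sg(q)=q'\iff\text{some condition \(p\) with \(p\rest X\subseteq H\) forces
  \(\tau(q)=q'\).}
\]
The forward direction is the truth lemma. For the converse, let \(x\) be the
set of coordinates at which \(p\) disagrees with \(H'\). Then \(x\) is disjoint
from \(X\) and \(p\subseteq H'_x\), so \(q'=\tau[H'_x](q)=\sg(q)\). The right
hand side is definable in \(W[H\rest X]\), which proves the claim.

Since \(\mu\) is a strong limit of cofinality \(\theta\) in \(V\), there are
only \(\mu\) possible sets \(X\). For each of them, \(V[H\rest(X\cup Y)]\) has
at most \((2^\lambda)^V<\mu\) subsets of \(\lambda\). Therefore
\(|G(M)|\le\mu\).
\end{proof}

\begin{thm}\label{thm:cubes}
Fix a cardinal \(\lambda_0\ge|T|^{+\omega}\). The following are equivalent.
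\begin{enumerate}[a.]
  \item There is an \(n\)-cube for every \(n<\omega\).
  \item In \(V\) and in all its forcing extensions, for every
    \(\lambda\ge|T|\) there is a model \(M\) of size \(\lambda\) with
    \(|G(M)|=2^\lambda\).
  \item \(\gamma(\lambda_0)=2^{\lambda_0}\) in every extension of \(V\) by
    Cohen reals.
\end{enumerate}
\end{thm}
\begin{proof}
Since (a) is absolute, it implies (b) by proposition~\ref{prp:cube}. Clearly
(b) implies (c). If (a) fails, there is no \(n\)-cube for some \(n\ge2\). Apply
proposition~\ref{prp:cohen} with \(\kappa=\aleph_0\), \(\theta=|T|^{+n}\),
\(\lambda=\lambda_0\) and a strong limit \(\mu>\lambda_0\) of cofinality
\(\theta\). In the extension there is still no \(n\)-cube. By
lemma~\ref{lem:sparse}, there is no \(\aleph_0\)-sparse family of length
\(\theta\). So \(\gamma(\lambda_0)\le\mu<2^{\lambda_0}\) there.
\end{proof}

\subsection{The stable case}
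Stable theories have saturated models even in the extensions just considered.
This yields the full dichotomy.

\begin{thm}\label{thm:stable}
Assume that \(M_\Delta\) has a stable theory for every model \(M\) (for
example, that \(T\) is stable). Then exactly one of the following holds.
\begin{enumerate}
  \item \(G\) is an \(\omega\)-group.
  \item For every \(\lambda\ge|T|\), there is a model \(M\) of \(T\) of size
    \(\lambda\) with \(|G(M)|=2^\lambda\).
\end{enumerate}
\end{thm}
\begin{proof}
The alternatives are exclusive by theorem~\ref{thm:main}. Assume that the first
fails, so that there is a flexible model. By proposition~\ref{prp:cube}, it is
enough to find an \(n\)-cube for a given \(n\ge2\), and we may do so in a
forcing extension. The existence of a flexible model and the stability
assumption persist there, since both concern the consistency of sets of
formulas from the ground model.

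Put \(\kappa=|T|^+\). After forcing with \(\Fn(\kappa,2,\kappa)\), we may
assume that \(\kappa^{<\kappa}=\kappa\). Let
\(\lambda=\theta=|T|^{+n}>\kappa\), so that \(\lambda^{|T|}=\lambda\) by
Hausdorff's formula. Choose \(\mu\) as in proposition~\ref{prp:cohen}, and pass
to the extension by \(\Fn(\mu,2,\kappa)\). There \(\lambda\) is still regular,
and still \(\lambda^{|T|}=\lambda\).

By stability, if \(|N|\le\lambda\) then there are at most \(\lambda\) complete
types over \(N_\Delta\), in the language of that structure. They are all
realised in some \(N'\succ N\) of size \(\lambda\). Start from a flexible model
of size at most \(\lambda\), and iterate this \(\lambda\) times. The union is a
flexible model \(M\) of size \(\lambda\) such that \(M_\Delta\) is
\(\lambda\)-saturated. By proposition~\ref{prp:sat},
\(|G(M)|=2^\lambda>\mu\). Proposition~\ref{prp:cohen} gives a
\(\kappa\)-sparse family of length \(\theta\), and lemma~\ref{lem:sparse} gives
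an \(n\)-cube.
\end{proof}

\section{Intermediate growth}\label{sec:examples}

Under GCH we have \(\ded\lambda=2^\lambda\), so theorem~\ref{thm:main}
implies~\eqref{eq:dich} for all theories. We now show how it can fail.

\subsection{Valued fields}
Let \(T\) be the theory of an algebraically closed, non-trivially valued field
\((K,v)\). It is NIP. Let \(\Cc=K\), and let \(\Q\) be the imaginary sort of
closed balls \(c+O_r\), where \(O_r=\{c : v(c)\ge r\}\) and \(r\) lies in the
value group. Let \(\Delta\) consist of the relations \(x_1=x_2+z\) and
\(x_1\subseteq x_2\).

\begin{prop}
In this example \(G(M)\) is the additive group of the completion of \(K(M)\),
and \(\gamma(\lambda)=\ded\lambda\) for every infinite \(\lambda\).
\end{prop}
\begin{proof}
The stabiliser of \(c+O_r\) under translation is \(O_r\). So an element of
\(G(M)\) preserves each \(K/O_r\), and acts on it by a translation. A family of
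such translations preserves inclusion exactly when it is compatible with the
quotient maps. Hence \(G(M)=\varprojlim_rK/O_r\).

Choose an increasing cofinal sequence \((r_\alpha)_{\alpha<\rho}\) in the value
group, with \(\rho\) regular. The balls with these radii form a tree with at
most \(|M|\) nodes, and \(G(M)\) is its set of branches of length \(\rho\).
Thus \(\gamma(\lambda)\le\ded\lambda\). Any finite set of balls is fixed by a
translation by a non-zero element of large valuation. So condition (d) of
theorem~\ref{thm:main} fails, and \(\gamma(\lambda)\ge\ded\lambda\).
\end{proof}

The bound in theorem~\ref{thm:main}(f) is therefore optimal for every
\(\lambda\).

\subsection{A supersimple theory}
Consider vector spaces over \(\mathbb F_3\) with three \(\mathbb F_3\)-valued
functions: a symmetric bilinear form \(b(u,v)\), a function \(\ell(s;w)\)
linear in \(w\), and a function \(\phi(s,t;u,v)\) bilinear in \((u,v)\). All
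arguments are vectors, and the dependence on \(s\) and \(t\) is arbitrary.

These structures have the following amalgamation property. Suppose that some
subspaces, each spanned by part of a fixed basis of a space, carry structures
that agree on their pairwise intersections. Then there is a common extension to
the whole space. Indeed, when the linear arguments are basis vectors, use the
given value if all the arguments lie in one of the subspaces, and \(0\)
otherwise. Then extend linearly.

In particular, the finite structures form a uniformly locally finite
Fra\"iss\'e class. Let \(L\) be its limit and \(T\) the theory of \(L\). Then
\(T\) is \(\omega\)-categorical and eliminates quantifiers
\cite[Theorem~7.4.1]{Hodges}. Linear independence is invariant, symmetric and
transitive, and has finite and local character. Amalgamating two subspaces
gives the extension property. Amalgamating the three subspaces
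\(U_0\oplus U_j\oplus U_l\) (\(1\le j<l\le3\)) of
\(U_0\oplus U_1\oplus U_2\oplus U_3\) gives the independence theorem. By the
theorem of Kim and Pillay~\cite{KP}, these properties imply that \(T\) is
simple and that forking is linear dependence. So \(T\) is supersimple of rank
\(1\).

Put
\[
  \beta(s,t;u,v)=\phi(s,t;u,v)-\phi(t,s;v,u)+b(s,u)\,b(t,v).
\]
This is bilinear in \((u,v)\), and
\begin{equation}\label{eq:beta}
  \beta(s,t;u,v)+\beta(t,s;v,u)=2\,b(s,u)\,b(t,v).
\end{equation}
Let \(\Cc\) be the vector space, and let \(\Q\) be the disjoint union of the
set of pairs and the set of triples of vectors. Let \(\Delta\) contain
predicates for these two parts, the maps to \(\Cc\) given by all coordinates
except the last, and the action of \(\Cc\) by translation of the last
coordinate. Add to it the relation \(b(u,t)=b(s,v)\) between \((s,u)\) and
\((t,v)\), and the relation \(\ell(s;w)=\beta(s,t;u,v)\) between \((s,u)\) and
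\((t,v,w)\). The elements of \(G(M)\) are then the maps
\[
  (s,u)\mapsto(s,u+As),\qquad(t,v,w)\mapsto(t,v,w+B(t,v)),
\]
where \(A\) and \(B\) are any functions such that, for all \(s,t,v\),
\begin{equation}\label{eq:AB}
  b(As,t)=b(s,At),\qquad \ell(s;B(t,v))=\beta(s,t;As,v).
\end{equation}

\begin{prop}
In this example \(G\) is not an \(\omega\)-group, and there is no \(2\)-cube.
Hence \eqref{eq:dich} fails for it in an extension by Cohen reals.
\end{prop}
\begin{proof}
Let \(U\) be a finite subspace of \(L\). A \emph{solution on \(U\)} is a linear
map \(A:U\to L\), together with a map \(B:U\times U\to L\) linear in its second
argument, such that \eqref{eq:AB} holds for \(s,t,v\in U\). We show that for
any \(e\notin U\), a solution extends to \(U'=U\oplus\mathbb F_3e\) with
\(Ae\ne0\). Fix a basis of \(U\), and add \(e\) to get a basis of \(U'\).

We look for \(x=Ae\) such that \(b(x,e)=1\), \(b(x,t)=b(e,At)\) for \(t\in U\),
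and
\[
  c\,\beta(s,t;x,v)=\ell(s;B(t,v))-\beta(s,t;Au,v)
\]
whenever \(s=ce+u\) with \(c\ne0\) and \(u\in U\), \(t\in U\), and \(v\) is in
the basis of \(U\). These requirements can be met in an abstract extension
\(U'\oplus\mathbb F_3x\): define \(b(x,-)\) as required, put
\(\phi(t,s;v,x)=0\), and solve each equation for its own unknown
\(\phi(s,t;x,v)\). This extension embeds in \(L\) over \(U'\), so \(x\) exists.
Now the first equation of~\eqref{eq:AB} holds on \(U'\), and the second holds
for \(s\in U'\) and \(t,v\in U\).

It remains to define \(B(t,v)\) for \(t\in U'\) and basis vectors \(v\) of
\(U'\), when \((t,v)\notin U\times U\). By the same extension property of
\(L\), there is \(w\in L\) with \(\ell(s;w)=\beta(s,t;As,v)\) for all
\(s\in U'\). Put \(B(t,v)=w\), and extend linearly in \(v\).

Start with the zero solution on any \(U\), and exhaust \(L\) in this way. We
get a non-trivial element of \(G(L)\) that fixes every point of \(\Q(L)\) with
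coordinates in \(U\). So condition (d) of theorem~\ref{thm:main} fails.

Next, consider a non-trivial element \((A,B)\) of any \(G(M)\). In models of
\(T\), the form \(b\) is non-degenerate, and \(\ell(-;w)\) vanishes identically
only for \(w=0\). So \eqref{eq:AB} implies that \(A\) is linear and non-zero.
Thus \(b(s,At)\) is a non-zero symmetric bilinear form. As the characteristic
is odd, \(b(s,As)\ne0\) for some \(s\).

Suppose that \((A_1,B_1)\) and \((A_2,B_2)\) are the automorphisms of a
\(\{1,2\}\)-cube. Choose \(s\in M_{\{1\}}\) and \(t\in M_{\{2\}}\) such that
\(u=A_1s\) and \(v=A_2t\) satisfy \(b(s,u)\ne0\) and \(b(t,v)\ne0\). Since
\(t,v\in M_{\{2\}}\), we have \(B_1(t,v)=0\), and so \(\beta(s,t;u,v)=0\)
by~\eqref{eq:AB}. Symmetrically, \(\beta(t,s;v,u)=0\). This
contradicts~\eqref{eq:beta}. The last assertion follows from
theorem~\ref{thm:cubes}.
\end{proof}

\subsection{Infinitely many growth functions}
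For \(n\ge0\), let \(T_n\) be the following finitely axiomatised theory. It has
a sort \(P\) of points and a sort \(S\) of subsets of \(P\), given by an
extensional membership relation. The sort \(S\) contains the singletons and is
closed under intersection and symmetric difference. There is a function
\(F:P^{n+1}\to S\) such that for any distinct \(p_0,\dots,p_{n+1}\),
\begin{equation}\label{eq:nofree}
  p_j\in F(p_0,\dots,p_{j-1},p_{j+1},\dots,p_{n+1})\quad\text{for some \(j\).}
\end{equation}
Let \(\Cc=S\) and \(\Q=\{(s,u)\in S^2 : u\subseteq s\}\). Let \(\Delta\)
consist of the map \((s,u)\mapsto s\), the action \((s,u)+v=(s,u\sd v)\) for
\(v\subseteq s\), and the relation ``\(s'\subseteq s\) and \(u'=u\cap s'\)''
between \((s,u)\) and \((s',u')\). Write \(\gamma_n\) for the growth function.

An element of \(G(M)\) has the form \((s,u)\mapsto(s,u\sd x_s)\), where
\(x_s\subseteq s\), and \(x_{s'}=x_s\cap s'\) for \(s'\subseteq s\). Taking
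\(s'\) to be a singleton, we see that \(x_s=Z\cap s\) for a single set \(Z\).
Thus
\[
  G(M)=\{Z\subseteq P(M) : Z\cap s\in S(M)\text{ for all }s\in S(M)\}.
\]

\begin{lemma}\label{lem:Tn}
Let \(\kappa\) be an infinite cardinal with \(\kappa^{<\kappa}=\kappa\).
\begin{enumerate}[a.]
  \item \(T_n\) has a model \(M\) of size \(\lambda=\kappa^{+n}\) with
    \(|G(M)|=2^\lambda\).
  \item No model of \(T_n\) has a \(\kappa\)-sparse family of length
    \(\kappa^{+(n+1)}\).
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let \(P=\lambda\), and let \(S\) consist of the subsets of size less
than \(\kappa\). Then \(|S|=\lambda\) by Hausdorff's formula.
Fact~\ref{fct:kur}, with \(m=n+1\), supplies \(F\). Every subset of \(P\)
belongs to \(G(M)\).

For (b), let \((Z_\xi)\) be such a family, and choose \(p_\xi\in Z_\xi\). For a
set \(u\) of \(n+1\) indices, let \(s_u\in S\) be the union of
\(\{p_\xi : \xi\in u\}\) and the values of \(F\) at all tuples from this set.
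Let \(F'(u)\) be the set of \(\xi\) such that \(Z_\xi\) meets \(s_u\). These
are the indices of the automorphisms that move \((s_u,\emptyset)\), so
\(|F'(u)|<\kappa\). By fact~\ref{fct:kur}, \(F'\) has a free set \(w\) of size
\(n+2\). Then \(p_\xi\notin s_{w\setminus\{\xi\}}\) for all \(\xi\in w\). So
these points are distinct and violate~\eqref{eq:nofree}.
\end{proof}

\begin{remark}
Take \(\kappa=\aleph_0\). Then \(\gamma_n(\aleph_n)=2^{\aleph_n}\) is a theorem
of ZFC. Yet \(T_n\) does not have cubes of all finite dimensions, since the
automorphisms of an \(\aleph_{n+1}\)-cube would form an \(\aleph_0\)-sparse
family. So for countable theories, the bound \(\lambda_0\ge\aleph_\omega\) in
theorem~\ref{thm:cubes} cannot be lowered.
\end{remark}

\begin{thm}\label{thm:many}
If ZFC is consistent, then so is the following statement. There are cardinals
\(\lambda_1<\lambda_2<\cdots\) such that
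\[
  \ded\lambda_n\le\gamma_m(\lambda_n)<\gamma_n(\lambda_n)=2^{\lambda_n}
  \qquad\text{whenever }0\le m<n.
\]
The same holds for suitable completions of the theories \(T_n\).
\end{thm}
\begin{proof}
Start with \(V_0\models\mathrm{GCH}\). Put \(\kappa_1=\aleph_0\). Given
\(\kappa_n\), let \(\lambda_n=\kappa_n^{+n}\), let \(\mu_n>\lambda_n\) be a
cardinal of cofinality \(\lambda_n\), and let \(\kappa_{n+1}=\mu_n^{++}\).
Force with the full support iteration of length \(\omega\) in which \(V_n\) is
obtained from \(V_{n-1}\) by \(\Fn(\mu_n,2,\kappa_n)\).

By induction, \(V_n\) has the same cardinals and cofinalities as \(V_0\), and
satisfies GCH from \(\mu_n\) upwards. Indeed, the inductive hypothesis shows
that in \(V_{n-1}\) we have \(\kappa_n^{<\kappa_n}=\kappa_n\), that \(\mu_n\)
is a strong limit, and that the forcing has size \(\mu_n\).

Apply proposition~\ref{prp:cohen} over \(V_{n-1}\), with
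\(\theta=\lambda=\lambda_n\). For \(m<n\) we have
\(\kappa_n^{+(m+1)}\le\lambda_n\), so lemma~\ref{lem:Tn} shows that in \(V_n\)
\[
  \gamma_m(\lambda_n)\le\mu_n<2^{\lambda_n}=\gamma_n(\lambda_n).
\]
The rest of the iteration is \(\kappa_{n+1}\)-closed in \(V_n\). It adds no
subsets of \(\lambda_n\) and preserves the cardinals up to \(\mu_n^+\), so
these relations hold in the final model. Since
\(\gamma_m(\aleph_m)>\aleph_m\), theorem~\ref{thm:main} gives
\(\ded\lambda_n\le\gamma_m(\lambda_n)\).

For complete theories, replace \(T_n\) by the theory of the model from
lemma~\ref{lem:Tn}(a), with \(\kappa=\kappa_n\) (and \(\kappa=\aleph_0\) for
\(n=0\)). The upper bounds are inherited. That model gives the equality with
\(2^{\lambda_n}\) and, by theorem~\ref{thm:main}, the lower bounds.
\end{proof}

\appendix
\section{Set theoretic background}

Let \(F\) assign a subset of \(I\) to each \(m\)-element subset of \(I\). A set
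\(u\subseteq I\) of size \(m+1\) is \emph{free} if
\(\xi\notin F(u\setminus\{\xi\})\) for all \(\xi\in u\). We write
\(\kappa^{+m}\) for the \(m\)-th successor of \(\kappa\).

\begin{fact}[Kuratowski~\cite{Kur}; see also~{\cite[\S46]{EHMR}}]\label{fct:kur}
Let \(\kappa\) be infinite and \(m\ge1\). Then \(|I|\ge\kappa^{+m}\) if and
only if every such \(F\) with values of size less than \(\kappa\) has a free
set of size \(m+1\).
\end{fact}

We denote by \(\Fn(I,2,\kappa)\) the forcing whose conditions are the partial
functions from \(I\) to \(2\) of size less than \(\kappa\). The following facts
are standard; see~\cite[Chapters~VII and~VIII]{Kunen}.

\begin{fact}\label{fct:force}
Let \(\kappa\) be regular. Then \(\Fn(I,2,\kappa)\) is \(\kappa\)-closed, so it
adds no sequences of ordinals of length less than \(\kappa\), and
\(\Fn(\kappa,2,\kappa)\) forces \(\kappa^{<\kappa}=\kappa\). Assume that
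\(\kappa^{<\kappa}=\kappa\) in \(V\), let \(H:I\to2\) be generic, and let
\(\lambda\ge\kappa\).
\begin{enumerate}
  \item The forcing has the \(\kappa^+\)-chain condition, and preserves
    cardinals and cofinalities. In \(V[H]\) we have \(2^\kappa\ge|I|\).
  \item Every set of ordinals of size at most \(\lambda\) in \(V[H]\) is
    contained in a set of size at most \(\lambda\) from \(V\).
  \item For \(Y\subseteq I\) in \(V\), the function \(H\rest(I\setminus Y)\) is
    generic over \(V[H\rest Y]\).
  \item Every subset of \(\lambda\) in \(V[H]\) lies in \(V[H\rest Y]\) for
    some \(Y\in V\) with \(|Y|\le\lambda\). Each such \(V[H\rest Y]\) contains
    at most \((2^\lambda)^V\) subsets of \(\lambda\).
\end{enumerate}
\end{fact}

\end{document}
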